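\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mk}{\medskip}

\title{Elementary proofs for injective metrics\\ on buildings and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
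\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel proved that, over a local field $\K$, the group $\GL(n,\K)$ acts properly and cocompactly on an injective space of norms, whereas $\SL(n,\K)$ has no such action if $n=3$ or $n \geq 5$. We give simpler proofs.

On the positive side, one application of the Hahn-Banach theorem shows both that the space of all norms is the injective hull of the symmetric space, and that it stays within bounded distance of it.

On the negative side, we replace CAT(0) geometry, asymptotic cones and the classification of injective normed spaces by one inequality about cyclic shifts of coordinates. The argument also covers characteristic $2$, which had been excluded.
\end{minipage}
\end{center}

\section*{Introduction}

A metric space is injective if closed balls have a common point as soon as the triangle inequality does not prevent two of them from meeting. Helly graphs are defined by the same condition with integer radii. Both classes behave in many ways like nonpositively curved spaces, see~\cite{lang,helly_groups,notes}.

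\mk

In~\cite{haettel}, Haettel found such structures on classical buildings and symmetric spaces, starting from the Goldman-Iwahori distance between two norms on a vector space:
$$d(\eta,\eta')=\sup_{v \neq 0} \left| \log \frac{\eta(v)}{\eta'(v)} \right|.$$
We reprove his main results, without relying on any statement of~\cite{haettel}. The new arguments are those for Theorems~\ref{thm:hull} and~\ref{thm:sl}, which have the two longest proofs in that article. We know of no earlier alternative to either proof.

\subsection*{Bruhat-Tits buildings}

\begin{mthm}[{\cite[Theorems~3.2 and~3.3]{haettel}}] \label{thm:building}
Let $\K$ be a non-Archimedean valued field, and let $Y$ be the extended Bruhat-Tits building of $\GL(n,\K)$. If $\K$ is spherically complete, the piecewise $\ell^\infty$ metric on $Y$ is injective. If the valuation is discrete, the thickening of the vertex set of $Y$ is a Helly graph, on which $\GL(n,\K)$ acts properly and cocompactly when $\K$ is local.
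\end{mthm}

The simplicial case goes back to~\cite{hirai,ccho}. We claim no novelty for the proof of Theorem~\ref{thm:building}, which comes down to the formula $\sup_i e^{-r_i}\eta_i$ for a common point of the balls $B(\eta_i,r_i)$. This is Haettel's argument (see also~\cite{lattices}). We use it in the form given by Pyvovarov~\cite{pyvovarov}, where one need not know beforehand that the space is geodesic.

\subsection*{Symmetric spaces}

\begin{mthm}[{\cite[Theorem~4.3]{haettel}}] \label{thm:hull}
Let $\K=\R$, $\C$ or $\HH$, and let $X$ be the symmetric space of $\GL(n,\K)$, with the Finsler metric which is $\ell^\infty$ on maximal flats. The injective hull of $X$ is the space $\hat{X}$ of all norms on $\K^n$. The space $\hat{X}$ is proper, $X$ is cobounded in it, and the action of $\GL(n,\K)$ on $\hat{X}$ is proper and cocompact.
\end{mthm}

The original proof maps $\hat{X}$ to Isbell's space of extremal functions on $X$. It checks that the map is isometric, that its values are extremal and that it is onto, and it obtains coboundedness from John's theorem~\cite{john}. We use neither extremal functions nor John's theorem. Stretching a hermitian norm along a single vector gives a family $(h_t)_{t \in \R}$ in $X$: coboundedness is the case $t=0$, and minimality of $\hat{X}$ is the case $t \to \pm\infty$. For large $-t$, the unit balls of these norms play the part of the almost tangent ellipsoids of~\cite{haettel}. Our coboundedness constant, which does not enter the statement, is worse than John's.

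\mk

As in~\cite{haettel}, the other classical groups are reached by taking fixed points, see Theorems~\ref{thm:classical_padic} and~\ref{thm:classical_real}.

\subsection*{The special linear group}

\begin{mthm} \label{thm:sl}
Let $\K$ be any local field, and let $n=3$ or $n \geq 5$. Then $\SL(n,\K)$ has no proper cobounded action on an injective metric space.
\end{mthm}

In characteristic different from $2$, this is~\cite[Theorem~5.1]{haettel}. The proof there, modelled on Hoda's work on crystallographic groups~\cite{hoda}, first uses CAT(0) barycenters to show that the diagonal subgroup acts coboundedly on a fixed point set. It then passes to an asymptotic cone, identifies the cone by Nachbin's theorem~\cite{nachbin}, and concludes from the simplicity of alternating groups.

We keep from~\cite{haettel} the idea of studying fixed points of monomial matrices, and from~\cite{hoda} that of a stable norm on a free abelian group. The difference is that we take fixed points of an \emph{irreducible} group. These form a bounded set, so the translation length $N$ of diagonal matrices satisfies
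$$N(v) \leq \tfrac12 \max_k N(v-\sigma^k v),$$
where $\sigma$ is the cyclic shift of coordinates. Maximizing $N$ on a Euclidean sphere then shows that $n=2$ or $n=4$.

\subsection*{Structure of the article}

Section~\ref{sec:injective} contains definitions and two standard lemmas, and Section~\ref{sec:norms} the supremum formula. Theorems~\ref{thm:building}, \ref{thm:hull} and~\ref{thm:sl} are proved in Sections~\ref{sec:buildings}, \ref{sec:symmetric} and~\ref{sec:sl} respectively. The first two only need Proposition~\ref{pro:sup}, and the third only needs Lemma~\ref{lem:fixed}.

\section{Injective metric spaces, fixed points and hulls} \label{sec:injective}

All balls are closed. A family of points $x_i$ and radii $r_i \geq 0$ is \emph{compatible} if $d(x_i,x_j) \leq r_i+r_j$ for all $i,j$. A metric space is \emph{injective} if the balls $B(x_i,r_i)$ of every compatible family have a common point. It is \emph{coarsely injective} if this holds after adding a fixed constant to the radii. A connected graph is \emph{Helly} if pairwise intersecting combinatorial balls always have a common vertex.

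An \emph{injective hull} of a metric space $S$ is an injective space containing $S$, in which no smaller subspace containing $S$ is injective. It exists and is unique up to isometry~\cite{isbell}.

Actions are by isometries. An action of a locally compact group $G$ is \emph{proper} if, for some point $o$, a subset $P \subset G$ is relatively compact exactly when $P \cdot o$ is bounded. This holds for continuous metrically proper actions, and both implications are used in~\cite{haettel}.

\mk

The first lemma is classical, see~\cite[Proposition~1.2]{lang}, and~\cite{pyvovarov} for the constant $\frac12$ in the case of norms. We include the proof.

\begin{lem} \label{lem:fixed}
Let $F$ be a group acting with bounded orbits on an injective space $X$. Then every $x \in X$ is at distance at most $\frac12 \diam(F \cdot x)$ from a fixed point, and the set $X^F$ of fixed points is injective.
\end{lem}

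\begin{proof}
Let $A$ be a non-empty, $F$-invariant intersection of balls, with finite diameter $\delta$. The balls defining $A$ and the balls $B(y,\delta/2)$, for $y \in A$, form a compatible family. Their intersection $A' \subset A$ is therefore non-empty. It is $F$-invariant and has diameter at most $\delta/2$. Iterate this construction. Any two of the balls used along the way meet, so all of them have a common point. This point is the intersection $A \cap A' \cap A'' \cap \cdots$, hence it is fixed by $F$.

For the first claim, take $A=\bigcap_{f \in F} B\left(fx,\frac12\diam(F \cdot x)\right)$. For the second, let $A$ be the intersection of a compatible family of balls centered in $X^F$.
\end{proof}

The rest of this section is only needed for the classical groups. The injective hull of $S$ can be realized as
$$E(S)=\Big\{f:S \to \R_+ \ \Big|\ \forall s \in S,\ f(s)=\sup_{s' \in S} \big(d(s,s')-f(s')\big)\Big\},$$
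with the supremum metric. Here $s$ is identified with $d(s,\cdot)$, and $d(f,s)=f(s)$. Isometries of $S$ extend canonically to $E(S)$, which is complete and embeds isometrically in every injective space containing $S$ (see~\cite{isbell,lang}). If $d$ is integer-valued, the integer-valued elements of $E(S)$ are the vertices of a Helly graph $H(S)$, which embeds isometrically in every Helly graph containing $S$ isometrically (see~\cite{jmp} and~\cite[Section~3]{helly_groups}).

\begin{lem}[compare~\cite{helly_groups}] \label{lem:coarse}
Let $S$ and $Z$ be subsets of a metric space, at Hausdorff distance less than $C$. If $Z$ is injective, then $S$ is coarsely injective and cobounded in $E(S)$.
\end{lem}

\begin{proof}
Given a compatible family $(s_i,r_i)$ in $S$, choose $z_i \in Z$ within $C$ of $s_i$. The balls $B(z_i,r_i+C)$ have a common point in $Z$, and any $s \in S$ within $C$ of that point satisfies $d(s,s_i) \leq r_i+3C$ for all $i$. If $f \in E(S)$, applying this to the family $(s',f(s'))_{s' \in S}$ gives $s \in S$ with $f(s) \leq 3C$.
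\end{proof}

\section{Intersecting balls of norms} \label{sec:norms}

Let $V$ be a left vector space over a field or division algebra with an absolute value. Norms on $V$ are ordered pointwise, and $d(\eta,\eta') \leq r$ means that $e^{-r}\eta \leq \eta' \leq e^r\eta$.

\begin{pro}[\cite{haettel,pyvovarov}] \label{pro:sup}
Let $H$ be a subgroup of $\R$, and let $X$ be a set of norms at finite mutual distances, stable under multiplication by $e^H$. Assume that every non-empty subset of $X$ which is bounded above has a least upper bound in $X$. Then the balls of any compatible family $(\eta_i,r_i)$ in $X$ with $r_i \in H$ have a common point.
\end{pro}

\begin{proof}
Compatibility says that $e^{-r_i}\eta_i \leq e^{r_j}\eta_j$ for all $i,j$. So the least upper bound $\eta$ of the norms $e^{-r_i}\eta_i$ satisfies $e^{-r_j}\eta_j \leq \eta \leq e^{r_j}\eta_j$ for all $j$.
\end{proof}

If $H \neq 0$ and the norms take their non-zero values in $e^H$, the Helly property for balls of arbitrary radii follows, as in~\cite[Proposition~2.1]{haettel}. For $H$ discrete, round the radii down. For $H$ dense, write each ball as an intersection of concentric balls with radii in $H$.

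In the applications, least upper bounds are pointwise suprema. Indeed, the supremum of a non-empty family of norms bounded above by a norm is a norm. It is ultrametric if they all are, and its non-zero values lie in $q^\Z$ if theirs do.

\section{Bruhat-Tits buildings} \label{sec:buildings}

\subsection{The general linear group}

Let $\K$ be a non-Archimedean valued field. Each basis $(v_i)$ of $\K^n$ defines an apartment of the extended building $Y$, made of the norms
$$\eta_m\Big(\sum_i x_iv_i\Big)=\max_i e^{m_i}|x_i|, \qquad m \in \R^n.$$
Any two points of $Y$ lie in a common apartment. If $\K$ is spherically complete, $Y$ is the set of all ultrametric norms on $\K^n$. For this standard description, see~\cite{goldman_iwahori,bruhat_tits,rtw}.

\begin{proof}[Proof of Theorem~\ref{thm:building}]
We have $d(\eta_m,\eta_{m'})=\|m-m'\|_\infty$: compare term by term for the upper bound, and evaluate on the $v_i$ for the lower bound. Since any two points share an apartment, $d$ is the piecewise $\ell^\infty$ length metric. If $\K$ is spherically complete, Proposition~\ref{pro:sup} with $H=\R$ says that $d$ is injective.

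Assume now that $|\K^*|=q^\Z$ with $q>1$. The vertices of $Y$ are the norms associated with lattices of $\K^n$. These are exactly the ultrametric norms with non-zero values in $q^\Z$ at finite distance from $\eta_0$, since a submodule lying between two lattices is a lattice. On the vertices of an apartment, $d/\log q$ is the $\ell^\infty$ metric of $\Z^n$. Hence it is the combinatorial metric of the thickening, that is, of the graph joining vertices at distance $\log q$. Proposition~\ref{pro:sup} with $H=(\log q)\Z$ says that this graph is Helly. If $\K$ is local, the graph is locally finite, and $\GL(n,\K)$ acts transitively on its vertices with compact open stabilizers.
\end{proof}

\subsection{Classical groups}

We work under the hypotheses of~\cite[Section~3.3]{haettel}. Let $\K$ be a non-Archimedean local field, and let $F$ be a finite group of $\K$-automorphisms of $\GL_n$, of order prime to the residual characteristic. Let $G$ be the group of $\K$-points of the identity component of $\GL_n^F$, which we assume to be semisimple. By~\cite{prasad_yu}, the building of $G$ is $Y^F$, so $G$ acts cocompactly on $Y^F$. The group $F$ preserves $d$, as it permutes apartments by affine maps whose linear parts are permutations up to sign.

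\begin{thm} \label{thm:classical_padic}
The building $(Y^F,d)$ is injective, and $G$ acts properly and cocompactly on a locally finite Helly graph.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:building} and Lemma~\ref{lem:fixed}. Let $S$ be the $G$-orbit of a vertex of $Y$, with the integer-valued metric $d/\log q$. The Helly graph $H(S)$ embeds in the thickening of $Y$, so it is locally finite. Since $S$ is at finite Hausdorff distance from $Y^F$, it is cobounded in $H(S)$ by Lemma~\ref{lem:coarse}. So the action of $G$ on $H(S)$ is proper and cocompact.
\end{proof}

This avoids the local-to-global theorem for Helly graphs~\cite{ccho}, which is used at this point in~\cite{haettel}.

\section{Symmetric spaces} \label{sec:symmetric}

\subsection{The general linear group}

Let $\K=\R$, $\C$ or $\HH$, and let $V$ be a left $\K$-vector space of dimension $n \geq 1$. Let $\hat{X}$ be the set of all norms on $V$, and $X \subset \hat{X}$ the symmetric space of hermitian norms. Any two hermitian norms lie in a common maximal flat, made of the norms $\big(\sum_i e^{2m_i}|x_i|^2\big)^{1/2}$ in some basis. The computation of Section~\ref{sec:buildings} shows that $d$ is the $\ell^\infty$ metric on this flat, so $d$ restricts to the Finsler metric of Theorem~\ref{thm:hull}.

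\begin{lem} \label{lem:stretch}
Let $\eta \in \hat{X}$, and let $v \in V$ with $\eta(v)=1$. For every $t \in \R$, there is $h_t \in X$ such that
$$h_t(v)=e^t \qquad \text{and} \qquad d(\eta,h_t) \leq \log\big(e^{|t|}+2^n-2\big).$$
\end{lem}

\begin{proof}
We argue by induction on $n$. For $n=1$, take $h_t=e^t\eta$. Let $n \geq 2$ and $c=2^n-2$.

By the Hahn-Banach theorem, there is a $\K$-linear form $\ell$ with $\ell(v)=1$ and $|\ell| \leq \eta$. (Over $\HH$, as over $\C$, take the $\K$-linear form whose real part is given by the real theorem.) The projection $p(x)=x-\ell(x)v$ onto $\ker \ell$ satisfies $\eta(px) \leq 2\eta(x)$. The induction hypothesis at $t=0$ gives a hermitian norm $h$ on $\ker \ell$, within distance $\log(c/2)$ of the restriction of $\eta$. Set
$$h_t(x)=\sqrt{e^{2t}|\ell(x)|^2+h(px)^2}.$$
Then $h_t(v)=e^t$, and for all $x \in V$ we have
\begin{align*}
h_t(x) &\leq e^t|\ell(x)|+h(px) \leq (e^t+c)\,\eta(x), \\
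\eta(x) &\leq |\ell(x)|+\eta(px) \leq (e^{-t}+c)\,h_t(x). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The space $\hat{X}$ is injective by Proposition~\ref{pro:sup}. Let $Z$ be an injective subspace with $X \subset Z \subset \hat{X}$, and let $\eta \in \hat{X}$. The family $(h,d(\eta,h))_{h \in X}$ is compatible, so some $\theta \in Z$ satisfies $d(\theta,h) \leq d(\eta,h)$ for all $h \in X$. If $\eta(v)=1$, Lemma~\ref{lem:stretch} gives
$$|t-\log \theta(v)| \leq d(\theta,h_t) \leq d(\eta,h_t) \leq |t|+o(1) \qquad \text{as } t \to \pm\infty.$$
Letting $t \to +\infty$ yields $\theta(v) \geq 1$, and letting $t \to -\infty$ yields $\theta(v) \leq 1$. Hence $\eta=\theta \in Z$, and $\hat{X}$ is the injective hull of $X$.

\mk

The same lemma at $t=0$ shows that $X$ is cobounded. On the unit sphere of $\eta$, the elements of $B(\eta,r)$ are $e^r$-Lipschitz with values in $[e^{-r},e^r]$, so this ball is compact by the Arzel\`a-Ascoli theorem. Finally, $\GL(n,\K)$ is transitive on $X$, and $d(\eta,g\eta)=\log\max(\|g\|,\|g^{-1}\|)$ for the operator norm of $\eta$. So the action is cocompact and proper.
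\end{proof}

\subsection{Classical groups}

Let $G$ be a non-compact classical group, given as the isometry group of a non-degenerate symmetric, alternating, hermitian or skew-hermitian form $b$ on $V$. The duality
$$\Phi(\eta)(x)=\sup_{y \neq 0} \frac{|b(x,y)|}{\eta(y)}$$
is an isometric involution of $\hat{X}$, which commutes with $G$. It restricts to a Riemannian isometry of $X$. Its fixed point set $X^\Phi$ is totally geodesic, and it is the symmetric space of $G$ (see~\cite{helgason}).

\begin{thm} \label{thm:classical_real}
The Finsler space $(X^\Phi,d)$ is coarsely injective. Its injective hull is proper, and $G$ acts on it properly and cocompactly.
\end{thm}

\begin{proof}
Let $C=\log(2^n-1)$ and $\eta \in \hat{X}^\Phi$. Lemma~\ref{lem:stretch} gives $h \in X$ with $d(\eta,h) \leq C$, so $d(h,\Phi h) \leq 2C$. The Riemannian midpoint of $h$ and $\Phi h$ is fixed by $\Phi$. It lies in a flat with $h$ and $\Phi h$, so it is within $C$ of $h$. Thus $X^\Phi$ is cobounded in $\hat{X}^\Phi$, which is injective by Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:coarse}, $X^\Phi$ is coarsely injective and cobounded in its hull. The hull is complete and embeds in $\hat{X}$, so it is proper. We conclude since $G$ acts properly and transitively on $X^\Phi$.
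\end{proof}

\section{The special linear group} \label{sec:sl}

The group $\mathfrak{S}_n$ acts on $\R^n$ by permuting coordinates, and $\sigma \in \mathfrak{S}_n$ denotes the cyclic shift. The exceptional values of $n$ come from the following remark.

\begin{lem} \label{lem:necklace}
Let $v \in \R^n$ be non-zero. Assume that, for each $w \in \mathfrak{S}_n \cdot v$, there is $k$ such that $\sigma^kw=-w$. Then $n=2$ or $n=4$.
\end{lem}

\begin{proof}
The coordinates of $v$ take $j \geq 2$ distinct values. Written around a circle in non-decreasing order, they have $j-1$ strict ascents and one strict descent. A shift preserves these two numbers and negation exchanges them, so $j=2$. As $-v$ is a permutation of $v$, the two values are opposite and each occurs $m=n/2$ times. Denote them by $+$ and $-$. If $m \geq 3$, the cyclic word
$$w=\underbrace{{+}\cdots{+}}_{m-1}\ {-}\ {+}\ \underbrace{{-}\cdots{-}}_{m-1}$$
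contains ${+}{+}{-}{+}$ but not ${-}{-}{+}{-}$, so $-w$ is not a shift of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
Let $n \geq 3$, and assume that $G=\SL(n,\K)$ acts properly and coboundedly on an injective space $X$. We will show that $n=4$.

Let $W \subset G$ be the compact group of monomial matrices whose non-zero entries have absolute value $1$. It maps onto $\mathfrak{S}_n$, and we let $F \subset W$ be the preimage of $\langle \sigma \rangle$. By Lemma~\ref{lem:fixed}, $W$ fixes a point $o \in X$. Choose $C$ such that every point of $X$ is within $C$ of $G \cdot o$.

\mk

\emph{Step 1: the set $X^F$ lies in a ball $B(o,R)$.} Choose $u \in \K$ with $|u|=1$ and $u \neq 1$. Let $D_{ij} \in F$ be the diagonal matrix with $u$ in position $i$, $u^{-1}$ in position $j$, and $1$ elsewhere. For distinct $i,j,k$, we have
$$(D_{ij}-1)(D_{ik}-1)=(u-1)^2E_{ii},$$
where the $E_{ij}$ are the matrix units. The linear span of $F$ is an algebra, so it contains every $E_{ii}$. Since $F$ permutes the coordinate lines transitively, it contains every $E_{ij}$.

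Let $y \in X^F$, and let $g \in G$ with $d(y,go) \leq C$. For all $f \in F$ we have $d(o,g^{-1}fgo)=d(go,fgo) \leq 2C$. By properness, $g^{-1}Fg$ lies in a compact set independent of $y$. Hence the entries of the matrices $g^{-1}E_{ij}g$, which are the products $(g^{-1})_{ki}\,g_{jl}$, are bounded independently of $y$. As $\det g^{-1}=1$, some entry of $g^{-1}$ has absolute value at least $1/n$. So the entries of $g$ are uniformly bounded, and so is $d(o,y)$.

\mk

\emph{Step 2: the inequality.} Let $\mathfrak{a}=\{v \in \R^n \mid \sum_i v_i=0\}$, and fix $\tau \in \K$ with $|\tau|>1$. For $v \in \mathfrak{a} \cap \Z^n$, set
$$a(v)=\diag(\tau^{v_1},\dots,\tau^{v_n}) \qquad \text{and} \qquad L(v)=d(o,a(v)o).$$
Since $d(a(v)o,a(v')o)=L(v-v')$, the function $L$ is even and subadditive. An element of $W$ with permutation $\pi$ sends $a(v)o$ to $a(\pi v)o$. So $L$ is $\mathfrak{S}_n$-invariant, and the $F$-orbit of $a(v)o$ has diameter $\max_k L(v-\sigma^kv)$. Lemma~\ref{lem:fixed} and Step~1 give
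$$L(v) \leq \tfrac12 \max_k L(v-\sigma^kv)+R.$$
The limit $N(v)=\lim_{m \to \infty} L(mv)/m$ exists by subadditivity. It is subadditive and satisfies $N(mv)=|m|N(v)$ for $m \in \Z$, so it extends by homogeneity and continuity to an $\mathfrak{S}_n$-invariant seminorm on $\mathfrak{a}$. Passing to the limit, we get
\begin{equation} \label{eq:shift}
N(v) \leq \tfrac12 \max_k N(v-\sigma^kv) \qquad \text{for all } v \in \mathfrak{a}.
\end{equation}

\emph{Step 3: $N$ is not zero.} This is the usual \v{S}varc-Milnor argument. By properness, there is $M>1$ bounding the operator norms of all $s \in G$ with $d(o,so) \leq 2C+1$. Suppose that $d(o,go) \leq r$ for an integer $r \geq 1$. As $X$ is injective, one can go from $o$ to $go$ in $r$ steps of length at most $1$. Moving each intermediate point to $G \cdot o$, we write $g$ as a product of $r$ such elements $s$, so $\|g\| \leq M^r$. For $v=(1,-1,0,\dots,0)$, this gives $|\tau|^m \leq \|a(mv)\| \leq M^{L(mv)+1}$ for all $m \geq 1$. Hence $N(v)>0$.

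\mk

\emph{Step 4: conclusion.} Let $\mu>0$ be the maximum of $N$ on the Euclidean unit sphere of $\mathfrak{a}$, and let $w$ be any point where it is attained. By~\eqref{eq:shift}, there is $k$ such that
$$\mu \leq \tfrac12 N(w-\sigma^kw) \leq \tfrac{\mu}{2}\,\|w-\sigma^kw\|_2.$$
The unit vectors $w$ and $\sigma^kw$ are at distance at least $2$, so $\sigma^kw=-w$. The set of points where $\mu$ is attained is $\mathfrak{S}_n$-invariant, so Lemma~\ref{lem:necklace} gives $n=4$.
\end{proof}

\begin{rmk}
For $n=4$, the norm $\max_{i \neq j}|v_i+v_j|$ satisfies~\eqref{eq:shift}. This agrees with Theorem~\ref{thm:classical_real}, since $\SL(4,\R)$ is a double cover of the identity component of $\operatorname{O}(3,3)$.
\end{rmk}

\end{document}
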